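\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title[Spaces of flat circle planes]{The spaces of flat M\"obius, Laguerre and Minkowski planes are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deforming a topological incidence geometry on a
surface into the classical geometry of the same type. We prove that every flat
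M\"obius, Laguerre or Minkowski plane has such a deformation, and that the space
of all planes of each type is contractible. The same is true for flat projective
planes and for periodic unisolvent families of functions. No smoothness is
assumed, and circles may have positive area. The deformations are obtained by
moving all circles of a plane at once under a parabolic equation.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns deformations of incidence geometries on surfaces. A
\emph{type} of geometry is specified by a surface, a class of curves, a notion
of parallel points and an integer $k$. With $S^1=\R/2\pi\Z$, the four classical
types are these.
\begin{itemize}
\item[(S)] The sphere $S^2$ and its Jordan curves, with $k=3$. Parallel means
equal.
\item[(C)] The cylinder $S^1\times\R$ and the graphs of continuous functions,
with $k=3$. Points are parallel if their first coordinates agree.
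\item[(T)] The torus $S^1\times S^1$ and the graphs of homeomorphisms, with
$k=3$. Points are parallel if either coordinate agrees.
\item[(P)] The surface $\mathbf{RP}^2$ and its noncontractible Jordan curves,
with $k=2$. Parallel means equal.
\end{itemize}
A $k$-tuple of pairwise nonparallel points is called \emph{admissible}. A
\emph{plane} is a set $\cC$ of curves such that
\begin{equation}\label{eq:join}
\text{each admissible $k$-tuple $x$ lies on exactly one curve $J_{\cC}(x)\in\cC$,}
\end{equation}
and such that $J_{\cC}$ is continuous for the Hausdorff distance. (Continuity is
known to follow from \eqref{eq:join}, see \cite{PS,Sal,To,CHS}, but we do not
need this.) Planes of the four types are the \emph{spherical},
\emph{cylindrical} and \emph{toroidal circle planes} and the \emph{flat
projective planes}. A circle plane of type (S), (C) or (T) is a \emph{flat
M\"obius}, \emph{Laguerre} or \emph{Minkowski plane}, respectively, if it also
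satisfies the axiom of touching:
\begin{equation}\label{eq:touch}
\begin{gathered}
\text{if $C\in\cC$, and $p\in C$, $q\notin C$ are not parallel, then exactly one}\\
\text{$D\in\cC$ satisfies $q\in D$ and $C\cap D=\{p\}$.}
\end{gathered}
\end{equation}
Here ``flat'' is the traditional word for two-dimensional. The \emph{classical}
planes consist of the round circles, the graphs of $a+b\cos x+c\sin x$, the
graphs of the elements of $PGL_2(\R)$, and the projective lines. We give the set
of planes of each type the metrizable topology of locally uniform convergence of
the maps $J_{\cC}$. An \emph{isotopy} of planes is a path in this space.

Nonclassical planes are plentiful. The plane sections of any strictly convex
closed $C^1$ surface form a flat M\"obius plane, and circles taken from different
planes can be combined into new ones \cite{Po}. The theory developed by
Salzmann, Strambach, Groh, Schenkel, Steinke and others classifies planes with
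large automorphism groups; see the monographs \cite{Sal,PS}. For arbitrary
planes it is natural to ask for a classification up to isotopy. Can every plane
be deformed into the classical one, and in how many ways?

The earlier results that we know concern projective planes. McKay \cite{Mc}
deformed every regular smooth four-dimensional projective plane into
$\mathbf{CP}^2$. Hsu \cite{Hs} deformed every \emph{smooth} two-dimensional
projective plane into the classical one by applying curve shortening flow to all
its lines, and Sabourau \cite{Sab} applied a flow of curves to Zoll Finsler
metrics on $\mathbf{RP}^2$. For \emph{finite} arrangements of pseudolines,
Dobbins \cite{D1} determined the homotopy type of the corresponding
Grassmannians. We are not aware of a previous answer to the isotopy question for
any of the three kinds of circle planes. We answer it for all of them, and
determine the full homotopy type.

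\begin{theorem}[Contractibility of the spaces of planes]\label{main}
The spaces of flat M\"obius planes, of flat Laguerre planes, of flat Minkowski
planes and of flat projective planes are contractible. So are the spaces of
spherical, cylindrical and toroidal circle planes.
\end{theorem}

\begin{corollary}\label{C:isotopy}
Every flat M\"obius, Laguerre or Minkowski plane is isotopic to the classical
plane through planes of the same kind. The isotopy can be chosen to depend
continuously on the plane, and it is unique up to homotopy with fixed endpoints.
\end{corollary}

\begin{remark}
For projective planes our contribution is contractibility in the topological
category. We claim no priority for path connectedness in that case: besides
\cite{Hs}, we recall related work of Rosehr, which we have not been able to
consult. Also, the deformation in \cite{Hs} is smooth in all parameters, which
is not asserted here.
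\end{remark}

Type (C) is one member of a series. For $n\ge2$ let $E_n$ be the space of
continuous functions with $f(x+2\pi)=(-1)^{n-1}f(x)$, with the supremum norm. A
set $\cF\subset E_n$ is \emph{$n$-unisolvent} if, for $x_1,\dots,x_n$ distinct
modulo $2\pi$ and $y\in\R^n$, exactly one $f=J_{\cF}(x,y)\in\cF$ has
$f(x_i)=y_i$ for all $i$, and $J_{\cF}$ is continuous. These are the nonlinear
Chebyshev systems of approximation theory \cite{To}, and we topologize them like
planes. The model is the space $\cT_n\subset E_n$ of trigonometric polynomials
with frequencies $|\nu|\le(n-1)/2$. Write $P_t=e^{t\partial_x^2}$ for the heat
semigroup.

\begin{theorem}[Heat flow of unisolvent families]\label{T:heat}
If $\cF$ is $n$-unisolvent, then so is $\cF_t=P_t\cF$ for every $t>0$, and
$J_{\cF_t}-J_{\cT_n}=O(e^{-nt})$ locally uniformly as $t\to\infty$. This flow is
a strong deformation retraction of the space of $n$-unisolvent families to the
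point $\cT_n$.
\end{theorem}

The idea of flowing all the curves of a geometry comes from \cite{Hs}. Sturm's
theorem preserves the uniqueness in \eqref{eq:join}, and we use a degree
argument for existence. Circle planes raise further difficulties, because their
sets of circles are not compact. On the sphere, every circle that does not
bisect the area disappears in finite time, so the limit plane is not made of
limits of individual circles. We control the circles that are alive at a late
time through their isoperimetric deficit. Circles of positive area have no
unique evolution, and we first remove them, continuously in the plane, by an
infinite composition of optimal transport maps. On the torus the flow leaves
some triples without a circle, and we fill the gap with circles that are created
during the flow.

Section~\ref{S:pre} collects the tools, and Section~\ref{S:estimates} contains
the estimates for curve shortening flow. Types (S) and (P) are treated together
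in Sections~\ref{S:null} and~\ref{S:sphere}. Section~\ref{S:heat} proves
Theorem~\ref{T:heat} and settles type (C). Section~\ref{S:torus} settles type
(T), and ends with the consequence that planes with smooth circles and the
touching property are dense.

\section{Preliminaries}\label{S:pre}

\subsection{Convergence and continuation}

We shall use the following criterion. Suppose that $\cC^j$ and $\cC$ satisfy
\eqref{eq:join}, and that
\begin{equation}\label{eq:criterion}
\begin{gathered}
\text{whenever $x^j\to x$ are admissible, every subsequence of $J_{\cC^j}(x^j)$}\\
\text{has a further subsequence converging to a member of $\cC$.}
\end{gathered}
\end{equation}
That member contains $x$, so it is $J_{\cC}(x)$, and hence $\cC^j\to\cC$. For
the constant sequence $\cC^j=\cC$, condition \eqref{eq:criterion} gives the
continuity of $J_{\cC}$.

\begin{lemma}[Continuation]\label{L:cont}
Let $X,Y$ be topological manifolds of the same dimension, let
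$W\subset X\times[0,t]$ be open, let $\Phi:W\to Y$ be continuous, and put
$Z=\Phi^{-1}(y)$. Assume that
\begin{itemize}
\item[(i)] $Z$ has at most one point in each slice $X\times\{s\}$;
\item[(ii)] $Z\cap\{s\ge\epsilon\}$ is compact for each $\epsilon>0$;
\item[(iii)] $Z$ has a point with $s=0$, at which $\Phi(\cdot,0)$ has odd local
degree.
\end{itemize}
Then $Z$ meets every slice. The same holds if $Y=\R^k$, $y=0$, and $\Phi$ is
defined only locally and up to sign.
\end{lemma}

\begin{proof}
Call $s$ good if its slice contains a point of $Z$ of odd local degree. Given
$(z,s)\in Z$, choose a small closed coordinate ball $B$ about $z$. For $s'$ near
$s$ the map $\Phi(\cdot,s')$ omits $y$ on $\partial B$, and its degree on $B$ is
independent of $s'$. Together with (i), this shows that the set of good times is
open. Together with (ii), it shows that a positive limit of good times is good.
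The time $0$ is good by (iii).
\end{proof}

\subsection{Sturm's theorem}

We use it in two forms \cite{Pol,A1,A2}.

\begin{theorem}\label{T:sturm}
\textup{(a)} Let $g\not\equiv0$ be continuous and periodic or antiperiodic, with
at most $m$ sign changes per period. For $t>0$, the function $P_tg$ has at most
$m$ zeros per period, counted with multiplicity.

\textup{(b)} Consider two smooth closed embedded solutions of curve shortening
flow on $S^2$, on an open time interval. If they coincide at one time, they
coincide at all times. Otherwise the number of common points is finite and
nonincreasing, and the times of tangency are isolated. If there are $a$
transversal and $b$ tangential intersections at time $t$, then there are at
least $a+2b$ intersections just before $t$.
\end{theorem}

\subsection{Curve shortening flow of Jordan curves}

Let $S^2$ be the unit sphere. The \emph{sides} of a Jordan curve are the two
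components of its complement. The curve is \emph{null} if its area is zero. We
say that curves converge \emph{uniformly} if suitable homeomorphic
parametrizations do. We say that $\gamma^j\to\gamma$ \emph{with sides} if the
sides can be labelled so that each compact subset of a side of $\gamma$ lies in
the corresponding side of $\gamma^j$ for large $j$. Uniform convergence implies
convergence with sides. This in turn implies Hausdorff convergence, and
convergence of the signed distance functions.

The next theorem is due to Lauer; see Theorems 1.1 and 1.3 of \cite{La}, and the
account of the level set flow in \cite[\S1.3]{D2}.

\begin{theorem}\label{T:lauer}
Let $\gamma\subset S^2$ be a null Jordan curve.
\begin{itemize}
\item[(a)] There is a unique maximal smooth embedded curve shortening flow
$\gamma_t$, $0<t<T(\gamma)$, that converges uniformly to $\gamma_0=\gamma$ as
$t\to0$.
\item[(b)] It is the level set flow of $\gamma$. That is, let
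$N^1\supset N^2\supset\cdots$ be closed annular neighborhoods of $\gamma$ with
smooth boundaries and intersection $\gamma$, and let $N^i_t$ be obtained by
flowing their boundaries. For $t<T(\gamma)$, the annuli $N^i_t$ are defined for
large $i$, and their intersection is $\gamma_t$.
\item[(c)] If smooth Jordan curves $\gamma^j$ converge uniformly to $\gamma$,
then for each small $t>0$ the lengths of $\gamma^j_t$ are bounded as
$j\to\infty$.
\end{itemize}
\end{theorem}

By the theorems of Grayson \cite{Gr} and Gage \cite{Ga}, $\gamma_t$ shrinks to a
point if $T(\gamma)<\infty$. Otherwise its curvature tends to zero and its
length tends to $2\pi$. Let $A(t)$ be the area of one side, and $\kappa$ the
geodesic curvature. The Gauss--Bonnet formula gives
$A'=-\int\kappa=A-2\pi$. Hence
\begin{equation}\label{eq:area}
A(t)-2\pi=e^t(A(0)-2\pi),\qquad T(\gamma)=\log\frac{2\pi}{|A(0)-2\pi|}.
\end{equation}
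Disjoint solutions remain disjoint. In particular, a curve contained in a round
cap of radius less than $\pi/2$ never leaves that cap.

\subsection{Planes on the sphere}\label{SS:planes}

From here to the end of Section~\ref{S:sphere} we work with types (S) and (P).
We lift type (P) to $S^2$. Its curves become the antipodally symmetric Jordan
curves, and parallel means equal or antipodal. In both types, two distinct
curves of a plane have at most two common points. The first lemma is a standard
argument of topological geometry; compare \cite[\S31]{Sal}.

\begin{lemma}\label{L:cross}
If two curves $C,D$ of a plane meet in exactly two points $p,q$, then the two
arcs of $D\setminus\{p,q\}$ lie on opposite sides of $C$.
\end{lemma}

\begin{proof}
In type (P) the antipodal map exchanges the two arcs. It also exchanges the
sides of $C$, by Brouwer's fixed point theorem.

In type (S), suppose that both arcs lie on one side. The four edges of the graph
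$C\cup D$ can then be labelled so that their cyclic order is $C_1,C_2,D_2,D_1$.
No face is adjacent to both $C_1$ and $D_2$. Choose interior points $u\in C_1$
and $w\in D_2$. The circle through $p,u,w$ meets $C\cup D$ only in these three
points. Its open arc from $u$ to $w$ that avoids $p$ therefore lies in a single
face, which is a contradiction.
\end{proof}

\begin{lemma}\label{L:unif}
Let $\cC^j\to\cC$ and $C^j\in\cC^j$. A subsequence of $C^j$ either shrinks to a
point or converges uniformly to a curve $C\in\cC$.
\end{lemma}

\begin{proof}
We may assume that the diameters are bounded below. Along a subsequence, the
connected sets $C^j$ contain $k$-tuples with an admissible limit. Hence
$C^j\to C\in\cC$ in the Hausdorff sense.

\emph{Step 1: the convergence is with sides.} Choose distinct $p,q\in C$ and
$p^j,q^j\in C^j$ converging to them, with $q=-p$ and $q^j=-p^j$ in type (P). Fix
$a\notin C$. Let $D\in\cC$ pass through $p,q,a$, and let $D^j\in\cC^j$ pass
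through $p^j,q^j,a$. Then $D^j\to D$. By Lemma~\ref{L:cross}, the two arcs of
$D^j$ lie on opposite sides of $C^j$. Along a subsequence they converge to
connected subsets of $D$ containing $p$ and $q$. Neither limit lies in
$C\cap D=\{p,q\}$. So there are points $a',a''\notin C$ that are separated by
$C^j$ for large $j$. Any compact connected set disjoint from $C$ is eventually
disjoint from $C^j$. It follows that $a',a''$ lie on opposite sides of $C$, and
that $C^j\to C$ with sides.

\emph{Step 2: the curves $C^j$ are uniformly locally connected.} Let $I\subset C$
be a small closed arc with endpoints $p,q$, and let $x$ be interior to $I$. In
type (S), take $D,D^j$ as above. Let $B$ be the side of $D$ containing $x$, and
let $B^j$ be the corresponding side of $D^j$, using Step 1 for $D^j\to D$. By
Lemma~\ref{L:cross}, $I^j=C^j\cap\overline{B^j}$ is an arc. For large $j$ it
contains all points of $C^j$ in a fixed neighborhood of $x$. All accumulation
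points of the arcs $I^j$ lie in $C\cap\overline B=I$. In type (P), use one curve
through $\pm p$ and another through $\pm q$, and let $I^j$ be the intersection
of the two resulting halves of $C^j$. This is again an arc with the same
properties. The claim follows by compactness of $C$.

Now project stereographically from a point off $C$. By Step 1 and
Carath\'eodory's kernel theorem, the normalized Riemann maps onto the bounded
sides of $C^j$ converge locally uniformly to that of $C$. By Step 2 they
converge uniformly on the closed disc \cite[\S2.2]{Pom}. Their boundary values
are the required parametrizations.
\end{proof}

\begin{lemma}\label{L:chart}
A plane $\cC$ is a topological $k$-manifold. If $x$ is admissible, the map that
assigns to a curve its signed distances from $x_1,\dots,x_k$ has local degree
$\pm1$ at $C=J_{\cC}(x)$.
\end{lemma}

\begin{proof}
Choose $D_i\in\cC$ meeting $C$ in exactly two points, one of which is $x_i$.
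Choose small arcs $I_i\subset D_i$ about $x_i$ such that all tuples in
$\prod I_i$ are admissible. By Lemma~\ref{L:cross} we can identify $I_i$ with
$[-1,1]$ so that $x_i=0$, all the endpoints $1$ lie on the positive side of $C$,
and all the endpoints $-1$ lie on the negative side.

By Lemma~\ref{L:unif}, every $C'\in\cC$ near $C$ separates these endpoints in the
same way. It meets both $I_i$ and $D_i\setminus I_i$, so it meets $I_i$ in
exactly one point $\xi_i(C')$. The map $\xi$ is continuous, with continuous local
inverse $J_{\cC}$, and is therefore a chart. The signed distance from $x_i$ to
$C'$ has the sign of $-\xi_i(C')$. A linear homotopy to $-\xi$ gives the degree.
\end{proof}

\section{Estimates}\label{S:estimates}

\subsection{Dependence on the initial curve}

The following barrier argument is essentially that of Dobbins \cite{D2}, who
goes on to prove a stronger continuity statement for area bisecting curves.

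\begin{lemma}\label{L:dep}
Let null Jordan curves $\gamma^j$ converge uniformly to a null Jordan curve
$\gamma$. Then $T(\gamma^j)\to T(\gamma)$. If $t_j\to t\in[0,T(\gamma))$, then
$\gamma^j_{t_j}\to\gamma_t$ with sides.
\end{lemma}

\begin{proof}
Since $\gamma$ is null, the areas of corresponding sides converge, and
\eqref{eq:area} gives the first claim. Let $K$ be a compact subset of a side of
$\gamma_t$. By Theorem~\ref{T:lauer}(b), $K$ is disjoint from some $N^i_t$, and
hence from $N^i_s$ for $s$ near $t$. For large $j$, the curve $\gamma^j$ lies in
the interior of $N^i$ and separates its two boundary curves. This persists under
the flow. Thus $K$ lies in the corresponding side of $\gamma^j_{t_j}$.
\end{proof}

\subsection{Intersections along the flow}

\begin{proposition}\label{P:inter}
Let $C\ne D$ be null curves of a plane, and let $0<t<\min\{T(C),T(D)\}$. Then
$C_t$ and $D_t$ have at most two common points. If they are tangent, they have
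only one.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:cross} and the Schoenflies theorem, $C$ and $D$ are the images of
two round circles under a single homeomorphism of $S^2$. Approximate it
uniformly by diffeomorphisms \cite{Mu}, and move the round circles slightly
apart if they are tangent. This gives smooth curves $C^j\to C$ and $D^j\to D$
that meet transversally in at most two points. By Theorem~\ref{T:sturm}(b),
$C^j_s$ and $D^j_s$ have at most two common points for $s\le t$.

Suppose that $C_s$ and $D_s$ meet transversally at some point. Take a small
coordinate square in which they are the two axes. By Lemma~\ref{L:dep}, for
large $j$ the part of $C^j_s$ in the square separates the top from the bottom,
so it contains an arc from left to right. Similarly $D^j_s$ contains an arc from
top to bottom, and these arcs meet. Hence $C_s$ and $D_s$ have at most two
transversal intersections for each $s\in(0,t]$.

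The two flows are different, because $C\neq D$. Apply Theorem~\ref{T:sturm}(b),
and count intersections at a time just before $t$ at which there is no tangency.
This gives $a+2b\le2$.
\end{proof}

\subsection{The isoperimetric deficit}

For a smooth Jordan curve of length $L$ with a side of area $A$, set
\[
\delta=L^2-A(4\pi-A)\ge0 .
\]
Along the flow $L'=-\int\kappa^2$. Therefore, as is well known (see \cite{Top}),
\begin{equation}\label{eq:deficit}
\delta'=-2\Big(L\int\kappa^2-\Big(\int\kappa\Big)^2\Big)\le0 .
\end{equation}

\begin{proposition}[Roundness at late times]\label{P:round}
Let $\gamma^j\to\gamma$ be as in Lemma~\ref{L:dep}. Suppose that $t_j\to\infty$,
that $t_j<T(\gamma^j)$, and that the diameters of $\gamma^j_{t_j}$ are bounded
below. Then a subsequence of $\gamma^j_{t_j}$ converges in the Hausdorff sense
to a round circle.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:dep} we have $T(\gamma)=\infty$, so $\delta(\gamma_t)\to0$. We
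claim that for each $t>0$,
\begin{equation}\label{eq:usc}
\limsup_{j\to\infty}\delta(\gamma^j_{t+1})\le\delta(\gamma_t).
\end{equation}
Choose $s_j\to0$ so that the smooth curves $\gamma^j_{s_j}$ converge uniformly to
$\gamma$. By Theorem~\ref{T:lauer}(c) and the monotonicity of length, the
lengths of $\gamma^j_t$ are eventually bounded by some $\Lambda$. There are then
times $\tau_j\in[t,t+1]$ at which $\int\kappa^2\le\Lambda$.

Given any subsequence, pass to a further one with $\tau_j\to\tau$. By
Lemma~\ref{L:dep}, $\gamma^j_{\tau_j}\to\gamma_\tau$, so the lengths are bounded
below. The constant speed parametrizations are bounded in $W^{2,2}$, and they
subconverge in $C^1$ to a covering of $\gamma_\tau$. For large $j$, the curve
$\gamma^j_{\tau_j}$ is thus a connected embedded curve transverse to the fibers
of an annular neighborhood of $\gamma_\tau$. Such a curve meets each fiber once,
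since its sheets are ordered. So the covering has degree one and the lengths
converge. The areas also converge. By \eqref{eq:deficit},
\[
\delta(\gamma^j_{t+1})\le\delta(\gamma^j_{\tau_j})\longrightarrow
\delta(\gamma_\tau)\le\delta(\gamma_t).
\]
This proves \eqref{eq:usc}. Using \eqref{eq:deficit} again, we get
$\delta(\gamma^j_{t_j})\to0$.

Along a subsequence, the lengths and areas of $\gamma^j_{t_j}$ now tend to
numbers $L>0$ and $A$ with $L^2=A(4\pi-A)$. The curves converge to the image
$\Gamma$ of a Lipschitz loop of length at most $L$. Their sides converge in
$L^1$ to a set of area $A$ and perimeter at most $L$. By the equality case of
the isoperimetric inequality, this set is a round cap, with boundary of length
$L$. Its indicator function is locally constant off $\Gamma$, so $\Gamma$
contains that boundary. Since $\Gamma$ is connected and has length at most $L$,
it contains nothing else.
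\end{proof}

\section{Proof of Theorem~\ref{main}: Removing circles of positive area}\label{S:null}

Let $\fM$ be the space of planes of type (S), or of type (P). Call a plane
\emph{null} if all its curves are null. Let $G$ be the group of homeomorphisms
of $S^2$, commuting with the antipodal map in type (P). It acts continuously on
$\fM$, and it is complete for the metric
\[
d(g,h)=\sup_x\operatorname{dist}(gx,hx)+\sup_x\operatorname{dist}(g^{-1}x,h^{-1}x).
\]
That a suitable homeomorphism makes a given thin set null goes back to Oxtoby
and Ulam \cite{OU}. We need a version with parameters.

\begin{proposition}\label{P:null}
For each $\epsilon>0$ there is a continuous map $(\cC,s)\mapsto h_s(\cC)$ from
$\fM\times[0,\infty]$ to $G$ such that $h_0=\mathrm{id}$,
$d(h_s,\mathrm{id})\le\epsilon$, and $h_\infty(\cC)\,\cC$ is null for every
$\cC$.
\end{proposition}

Let $\sigma$ be the normalized area measure, and let $\cP$ be the set of
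probability measures with smooth positive density. In type (P) we require them
to be antipodally symmetric. Give $\cP$ the Wasserstein distance $W_1$, which
induces the weak topology and has convex balls.

For $\mu\in\cP$ let $T_\mu$ be the optimal map from $\mu$ to $\sigma$ for the
cost $c=\operatorname{dist}^2/2$. By Loeper's theorem \cite{Lo}, $T_\mu$ is a
diffeomorphism of the form $x\mapsto\exp_x\nabla u(x)$, with $u$ smooth and
$c$-convex. A parabolic proof is given by Kim, Streets and Warren
\cite[Corollary 1.2]{KSW}. Uniqueness of optimal maps shows that $T_\mu\in G$
and $T_\sigma=\mathrm{id}$.

\begin{lemma}\label{L:OT}
The map $\mu\mapsto T_\mu$ is continuous from $(\cP,W_1)$ to $G$.
\end{lemma}

\begin{proof}
Let $\mu_j\to\mu$. The normalized potentials $u_j$ and their $c$-transforms are
equi-Lipschitz. By stability of the Kantorovich problem \cite[Chapter 5]{Vi},
any uniform limit of the $u_j$ is an optimal potential for $(\mu,\sigma)$. Its
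gradient equals $\nabla u$ almost everywhere, so it is $u$ up to a constant.
Suppose that $x_j\to x$ and $T_{\mu_j}x_j\to y$. Since $x_j$ minimizes
$u_j+c(\cdot,T_{\mu_j}x_j)$, the point $x$ minimizes $u+c(\cdot,y)$. As $u$ is
differentiable, this forces $y=\exp_x\nabla u(x)$. Hence $T_{\mu_j}\to T_\mu$
uniformly, and then the inverses converge as well.
\end{proof}

Put $m(\cC,\mu)=\sup_{C\in\cC}\mu(C)$. This is convex in $\mu$. By
Lemma~\ref{L:unif}, it is upper semicontinuous in $\cC$. Also
\begin{equation}\label{eq:push}
m(T_\mu\cC,\sigma)=m(\cC,\mu).
\end{equation}

\begin{lemma}\label{L:thin}
Given $\cC\in\fM$ and $\eta>0$, there is $\mu\in\cP$ with
$W_1(\mu,\sigma)<\eta$ and $m(\cC,\mu)<\eta$.
\end{lemma}

\begin{proof}
Take $N>2k/\eta$ points whose empirical measure is within $\eta/2$ of $\sigma$.
A finite union of Jordan curves is nowhere dense. So, moving the points slightly
one at a time, we can arrange that no two are parallel and no $k+1$ lie on a
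curve of $\cC$. By continuity of $J_{\cC}$, if $r$ is small, then no curve of
$\cC$ meets $k+1$ of the balls of radius $r$ about them. Spread the mass $1/N$
smoothly over each ball, and symmetrize in type (P). Every curve now has measure
at most $k/N$. A convex combination with a small multiple of $\sigma$ gives
$\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:null}]
The sets
\[
O_i=\{(\cC,h):m(h\cC,\sigma)<2^{-i}\},\qquad i\ge1,
\]
are open in $\fM\times G$, which we give a product metric. We construct $h_s$ on
successive intervals $[i,i+1]$, together with continuous functions
$r_i:\fM\to(0,\infty)$. Start with $h_0=\mathrm{id}$ and $r_0=\epsilon$.

Suppose that $h_i$ and $r_i$ are given. There is a continuous function
$\eta:\fM\to(0,\infty)$ such that
\[
W_1(\mu,\sigma)<\eta(\cC)\quad\Longrightarrow\quad
d\big(T_\mu\circ h_i(\cC),h_i(\cC)\big)<\tfrac12r_i(\cC).
\]
Indeed, by Lemma~\ref{L:OT} a constant works near each plane, and such constants
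can be combined by a partition of unity. By Lemma~\ref{L:thin} and upper
semicontinuity, each plane has a neighborhood on which a single $\mu\in\cP$
satisfies
\[
W_1(\mu,\sigma)<\eta(\cC),\qquad m(h_i(\cC)\cC,\mu)<2^{-i-1}.
\]
Both conditions are convex in $\mu$. A locally finite partition of unity
therefore gives a continuous map $\mu:\fM\to\cP$ that satisfies them everywhere.
Define
\[
h_{i+s}(\cC)=T_{(1-s)\sigma+s\mu(\cC)}\circ h_i(\cC),\qquad0\le s\le1.
\]
By \eqref{eq:push}, the point $(\cC,h_{i+1}(\cC))$ lies in $O_{i+1}$. Let
$r_{i+1}(\cC)$ be half the minimum of $r_i(\cC)$ and the distance from this point
to the complement of $O_{i+1}$.

For all $s\ge i$ we have $d(h_s,h_i)\le r_i\le2^{-i}\epsilon$. So $h_s$ converges
uniformly on $\fM$ to a continuous map $h_\infty$ into $G$. By the choice of
$r_i$, the point $(\cC,h_\infty(\cC))$ lies in every $O_i$. This says that
$h_\infty(\cC)\cC$ is null.
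\end{proof}

\section{Proof of Theorem~\ref{main}: M\"obius planes and projective planes}\label{S:sphere}

For a null plane $\cC$ and $0\le t<\infty$, define
\[
\cC_t=\{C_t: C\in\cC,\ t<T(C)\}.
\]
Let $\cC_\infty$ be the classical plane. In type (P) the curves remain symmetric,
by the uniqueness in Theorem~\ref{T:lauer}(a).

\begin{lemma}\label{L:compact}
Let $\cC^j\to\cC$ be null planes, let $C^j\in\cC^j$, and let
$t_j\to t\in[0,\infty]$ with $t_j<T(C^j)$. Suppose that the diameters of
$C^j_{t_j}$ are bounded below. Then, along a subsequence, $C^j\to C\in\cC$ and
$C^j_{t_j}$ converges to a member of $\cC_t$. If $t<\infty$, then $t<T(C)$ and
this member is $C_t$.
\end{lemma}

\begin{proof}
A curve in a small cap stays there, so the diameters of $C^j$ are bounded below.
By Lemma~\ref{L:unif} we may assume that $C^j\to C\in\cC$ uniformly. If
$t=\infty$, apply Proposition~\ref{P:round}. In type (P) the limit is symmetric,
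hence a great circle.

Let $t<\infty$, and suppose that $t\ge T(C)$. For suitable $s<T(C)$, the curve
$C_s$ lies in an arbitrarily small open cap. By Lemma~\ref{L:dep} so does $C^j_s$
for large $j$, and then so does $C^j_{t_j}$. This contradicts the hypothesis.
Hence $t<T(C)$, and Lemma~\ref{L:dep} applies.
\end{proof}

\subsection*{The axiom of joining}

Fix $t<\infty$ and an admissible tuple $x$. Apply Lemma~\ref{L:cont} with
\[
X=\cC,\qquad W=\{(C,s):0\le s\le t,\ s<T(C)\},
\]
and with $\Phi(C,s)\in\R^k$ the signed distances from the points $x_i$ to $C_s$.
By Lemmas~\ref{L:unif} and~\ref{L:dep}, $W$ is open and $\Phi$ is locally
continuous after a choice of side. Conditions (i), (ii) and (iii) follow from
Proposition~\ref{P:inter}, Lemma~\ref{L:compact} and Lemma~\ref{L:chart},
respectively. So exactly one curve of $\cC_t$ contains $x$.

Lemma~\ref{L:compact} also verifies \eqref{eq:criterion}. Hence $\cC_t$ is a
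plane, and it depends continuously on the null plane $\cC$ and on
$t\in[0,\infty]$.

\subsection*{The axiom of touching}

Consider type (S), with $0<t<\infty$. Let $C\in\cC_t$, $p\in C$ and $q\notin C$.
Choose $x_j\in C\setminus\{p\}$ tending to $p$. By Lemma~\ref{L:unif}, the
circles $D^j$ through $p,q,x_j$ subconverge uniformly to a circle $D$ through
$p$ and $q$. Suppose that $D$ meets $C$ at a second point $x$. By
Lemma~\ref{L:cross}, it separates two points of $C$ near $x$. Then $D^j$ has a
third point in common with $C$ for large $j$, which is impossible. So
$C\cap D=\{p\}$.

Two smooth closed curves on $S^2$ with just one common point are tangent there.
Two choices of $D$ would therefore be tangent to each other at $p$ and would also
share $q$. By Proposition~\ref{P:inter} they coincide. Thus $\cC_t$ satisfies
\eqref{eq:touch}.

\subsection*{The contraction}

Given $\cC\in\fM$, first follow the path $h_s(\cC)\cC$ of
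Proposition~\ref{P:null}. Then follow the path $(h_\infty(\cC)\cC)_t$ for
$0\le t\le\infty$. This contracts $\fM$ to the classical plane. Both stages
preserve \eqref{eq:touch}, so the contraction restricts to the space of flat
M\"obius planes. This proves Theorem~\ref{main} for types (S) and (P).

\section{Proof of Theorem~\ref{T:heat}: Unisolvent families and Laguerre planes}\label{S:heat}

Functions in $E_n$ have frequencies $\nu\in\lambda+\Z$, where $\lambda=(n-1)/2$.
Let $\Pi:E_n\to\cT_n$ be the Fourier projection. All integrals are over a period.
The next lemma is a quantitative version of the classical proof of the
Sturm--Hurwitz theorem.

\begin{lemma}\label{L:fourier}
Let $g\in E_n$ have at most $n-1$ zeros per period. Let $z_1,\dots,z_m$ be its
sign changes, and put $Q(x)=\prod_{i=1}^m\sin\frac{x-z_i}{2}$. Then
\begin{equation}\label{eq:fourier}
\int|gQ|\le K\|\Pi g\|,\qquad
\Big|\int ge^{i\nu x}\Big|\le K(1+|\nu|)^n\|\Pi g\|,
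\end{equation}
where $K$ depends only on $n$.
\end{lemma}

\begin{proof}
We have $m\le n-1$ and $m\equiv n-1$ modulo $2$, so $Q\in\cT_n$. The product
$gQ$ does not change sign. Hence $\int|gQ|=|\int(\Pi g)Q|$, which gives the first
bound.

Put $w=e^{ix}$, $w_i=e^{iz_i}$ and $\ell=\nu+m/2\in\Z$. Newton's interpolation
formula gives
\[
w^\ell=r(w)+q(w)\prod_{i=1}^m(w-w_i),\qquad\deg r<m .
\]
A divided difference of order $p$ of $w^\ell$, at nodes on the unit circle, is a
sum of at most $(|\ell|+p)^p$ monomials of modulus one. So the coefficients of
$r$, and the values of $q$ on the unit circle, are $O((1+|\nu|)^m)$, uniformly
in the $z_i$. Multiplying by $e^{-imx/2}$ gives $e^{i\nu x}=R+\tilde qQ$. Here
$R$ lies in the complexification of $\cT_n$, and both $R$ and $\tilde q$ are
$O((1+|\nu|)^m)$. Integrate against $g$ and use the first bound.
\end{proof}

\begin{lemma}\label{L:proper}
Let $\cF^j\to\cF$, let $f^j\in\cF^j$, and let $t_j\to t\in(0,\infty)$. Suppose
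that $x^j_i\to x_i$, with $x_1,\dots,x_n$ distinct modulo $2\pi$, and that the
values $(P_{t_j}f^j)(x^j_i)$ are bounded. Then a subsequence of $f^j$ converges
to a member of $\cF$.
\end{lemma}

\begin{proof}
Choose $b^j\in\cF^j$ with fixed interpolation data, so that $b^j$ converges. Put
$g^j=f^j-b^j$. We may assume that $g^j\neq0$, and then Lemma~\ref{L:fourier}
applies.

Suppose that $\|\Pi g^j\|\to\infty$ along a subsequence. By \eqref{eq:fourier},
the functions $g^j/\|\Pi g^j\|$ subconverge to a distribution $g$ with
$\Pi g\ne0$. Their heat evolutions converge smoothly for positive times. The
nonzero function $P_{t/2}g$ is a limit of functions with at most $n-1$ zeros, so
it has at most $n-1$ sign changes. By Theorem~\ref{T:sturm}(a), $P_tg$ has at
most $n-1$ zeros. But it vanishes at $x_1,\dots,x_n$, a contradiction.

Thus $\Pi g^j$ is bounded, and so is $\int|g^jQ^j|$. Along a subsequence the
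zeros of $Q^j$ converge. We can then find $n$ disjoint closed arcs of $S^1$ on
which $|Q^j|$ is bounded below. Each arc contains a point at which $|f^j|$ is
bounded independently of $j$. Since $J_{\cF^j}\to J_{\cF}$, a subsequence of
$f^j$ converges to a member of $\cF$.
\end{proof}

\subsection*{Unisolvence and continuity}

By Theorem~\ref{T:sturm}(a), if $f\ne\tilde f$ belong to $\cF$ and $s>0$, then
$P_s(f-\tilde f)$ has at most $n-1$ zeros, counted with multiplicity. Apply
Lemma~\ref{L:cont} with $X=\cF$ and $\Phi(f,s)=((P_sf)(x_i))_i$. We have just
checked (i), and Lemma~\ref{L:proper} gives (ii). The map $\Phi(\cdot,0)$ is a
homeomorphism onto $\R^n$, which gives (iii). So every interpolation problem has
a unique solution in $\cF_t$. By Lemma~\ref{L:proper} and \eqref{eq:criterion},
$\cF_t$ is $n$-unisolvent and depends continuously on $(\cF,t)$ for
$0<t<\infty$.

Now let $\cF^j\to\cF$, $t_j\to0$ and $(x^j,y^j)\to(x,y)$. The maps
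\[
z\longmapsto\big((P_{t_j}J_{\cF^j}(x^j,z))(x^j_i)\big)_i
\]
converge to the identity of $\R^n$, uniformly on bounded sets. By Brouwer's
theorem they take the value $y^j$ at points $z^j\to y$. The interpolant of
$(x^j,y^j)$ in $\cF^j_{t_j}$ is therefore $P_{t_j}J_{\cF^j}(x^j,z^j)$, which
tends to $J_{\cF}(x,y)$. This is continuity at $t=0$.

\subsection*{Exponential convergence}

Fix $b\in\cF$. Let $P_tf=J_{\cF_t}(x,y)$ with $f\in\cF$, and put $g=f-b$. Since
$(\lambda+1)^2-\lambda^2=n$, the bound \eqref{eq:fourier} gives, for $t\ge1$,
\begin{equation}\label{eq:gap}
\|P_t(g-\Pi g)\|\le K_1e^{-(\lambda+1)^2t}\|\Pi g\|\le K_2e^{-nt}\|P_t\Pi g\|.
\end{equation}
On $\cT_n$, the norm is bounded by a constant times the largest absolute value
at the points $x_i$. We also have $|P_tg(x_i)|\le|y_i|+\|b\|$. For large $t$,
the error \eqref{eq:gap} can be absorbed, and we find that $P_t\Pi g$ is bounded.
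Moreover $P_t(b-\Pi b)=O(e^{-nt})$. So $P_tf$ is within $O(e^{-nt})$ of
$P_t\Pi f\in\cT_n$. Comparing values at the $x_i$, it is within $O(e^{-nt})$ of
$J_{\cT_n}(x,y)$.

The constants are locally uniform in $(x,y)$, and depend on $\cF$ only through
$\|b\|$. Hence the flow extends continuously to $t=\infty$. Finally
$P_t\cT_n=\cT_n$. This proves Theorem~\ref{T:heat}.

\subsection*{The axiom of touching}

Let $n=3$ and $t>0$. Distinct circles of $\cF_t$ have at most two intersections,
counted with multiplicity, and this count is even. So two circles through $p$
meet only there exactly when they are tangent there. As on the sphere, this
gives the uniqueness in \eqref{eq:touch}.

For existence, remove from $C$ the point $p$ and the point parallel to $q$. Two
open arcs $I_1,I_2$ remain. The circles through $p$ and $q$ form a space
homeomorphic to $\R$. Those that meet $I_i$ do so transversally, so they form an
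open set $U_i$. By \eqref{eq:join}, the sets $U_1,U_2$ are nonempty and disjoint.
Some circle through $p$ and $q$ therefore lies in neither, and it meets $C$ only
at $p$. Thus $\cF_t$ is a flat Laguerre plane for all $t>0$, and
Theorem~\ref{main} follows for type (C).

\section{Proof of Theorem~\ref{main}: Minkowski planes}\label{S:torus}

Call an admissible triple on the torus \emph{positive} if its first and second
coordinates have the same cyclic order. A \emph{half} is a set $\cH$ of graphs
of orientation preserving homeomorphisms such that each positive triple lies on
exactly one of them, continuously in the triple. After reflecting its orientation
reversing circles, a toroidal circle plane is just an ordered pair of halves.
Graphs of opposite orientation always meet twice, so \eqref{eq:touch} is a
condition on each half separately. It suffices to contract the space of halves
by a homotopy that preserves \eqref{eq:touch}.

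\subsection{The flow}

For a $2\pi$-periodic $1$-Lipschitz function $\varphi$, let
\[
\Gamma(\varphi)=\{(u-\varphi(u),\,u+\varphi(u)):u\in S^1\}\subset S^1\times S^1.
\]
Call $\varphi$ \emph{strict} if $|\varphi(u)-\varphi(u')|<|u-u'|$ for all real
$u\ne u'$. The strict functions give exactly the graphs of orientation preserving
homeomorphisms. The lifts of $\Gamma(\varphi)$ to the cylinder
$\R^2/(2\pi,2\pi)\Z$ correspond to the functions $\tau^m\varphi$, $m\in\Z$, where
\[
(\tau\varphi)(u)=\varphi(u-\pi)+\pi.
\]
A \emph{sawtooth} is a function $\Lambda(u)=\operatorname{dist}(u-a,2\pi\Z)+b$.
Its curve $\Gamma(\Lambda)$ is a \emph{cross}, that is, the union of one
horizontal and one vertical circle. A cross contains no admissible triple.

The operator $P_t$ commutes with $\tau$. The heat kernel is positive and
$\varphi'$ has mean zero, so $|(P_t\varphi)'|<1$ for $t>0$. Define
\begin{align*}
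\cH_t&=\{\Gamma(P_t\varphi):\Gamma(\varphi)\in\cH\}
\ \cup\ \{\Gamma(P_s\Lambda):\Lambda\text{ a sawtooth},\ 0<s\le t\},\\
\cH_\infty&=\{\Gamma(b):b\in\R\}
\ \cup\ \{\Gamma(P_s\Lambda):\Lambda\text{ a sawtooth},\ 0<s<\infty\}.
\end{align*}
Thus a new circle leaves every cross at every moment. Note that $\cH_0=\cH$, and
that $\cH_\infty$ does not depend on $\cH$.

\begin{lemma}\label{L:torus-inter}
For $0<t\le\infty$, two distinct members of $\cH_t$ have at most two
intersections, counted with multiplicity. For $t<\infty$, distinct circles of
$\cH$ evolve to distinct members of $\cH_t$.
\end{lemma}

\begin{proof}
Let $N(\varphi,\psi)$ be the total number of sign changes per period of the
functions $\varphi-\tau^m\psi$, $m\in\Z$. Suppose that
$\Gamma(\varphi)\ne\Gamma(\psi)$. By Theorem~\ref{T:sturm}(a), for $s>0$ the
curves $\Gamma(P_s\varphi)$ and $\Gamma(P_s\psi)$ have at most $N(\varphi,\psi)$
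intersections, counted with multiplicity.

For distinct circles of $\cH$ we have $N\le2$. The graph of a homeomorphism meets
each horizontal and each vertical circle once, so $N(\varphi,\Lambda)\le2$ when
$\varphi$ is strict. Approximating $\varphi$ by $(1-\epsilon)\varphi$ extends this
bound to every $1$-Lipschitz $\varphi$. Distinct curves $\Gamma(b)$ are disjoint.
Every remaining pair has the form $\Gamma(P_s\varphi),\Gamma(P_s\Lambda)$, where
$s$ is the smaller of the two elapsed times, and so is covered by the last bound.
\end{proof}

\begin{lemma}\label{L:torus-compact}
Let $\cH^j\to\cH$ and $t_j\to t$ in $[0,\infty]$. Any sequence
$C^j\in\cH^j_{t_j}$ has a subsequence that converges to a member of $\cH_t$ or to
a cross.
\end{lemma}

\begin{proof}
Let $\Gamma(\varphi^j)\in\cH^j$. After applying powers of $\tau$, the means of
$\varphi^j$ are bounded. A subsequence then converges uniformly to a
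$1$-Lipschitz function $\varphi$.

If $\Gamma(\varphi)$ contains an admissible triple, that triple is a limit of
positive triples on $\Gamma(\varphi^j)$, and so $\Gamma(\varphi)\in\cH$.
Otherwise, by K\"onig's theorem on matchings and covers, $\Gamma(\varphi)$ is
covered by two circles, each horizontal or vertical. It projects onto both
factors, so it is a cross and $\varphi$ is a sawtooth.

In either case $\Gamma(P_{t_j}\varphi^j)\to\Gamma(P_t\varphi)$, where
$P_\infty\varphi$ is the mean of $\varphi$. This limit lies in $\cH_t$, unless
$t=0$ and it is a cross. Similarly, a sequence $\Gamma(P_{s_j}\Lambda^j)$ with
$s_j\le t_j$ subconverges to some $\Gamma(P_s\Lambda)$ with $0\le s\le t$.
\end{proof}

\subsection{Joining and touching}

Fix a positive triple $(x_i,y_i)_{i=1}^3$ and $t<\infty$. If the triple lies on
some $\Gamma(P_s\Lambda)$ with $0<s\le t$, then it is joined in $\cH_t$. Suppose
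that it does not. For $\Gamma(\varphi)\in\cH$, write $\Gamma(P_s\varphi)$ as the
graph of a homeomorphism $f_s$. Apply Lemma~\ref{L:cont} with $X=\cH$ and
\[
\Phi(\Gamma(\varphi),s)=(f_s(x_1),f_s(x_2),f_s(x_3))\in(S^1)^3 .
\]
At $s=0$ this is a homeomorphism onto an open set, which gives (iii).
Lemma~\ref{L:torus-inter} gives (i). By the proof of
Lemma~\ref{L:torus-compact}, condition (ii) could fail only if some
$\Gamma(P_s\Lambda)$ with $0<s\le t$ contained the triple, and we have excluded
this. So the triple is joined in $\cH_t$ in all cases. Letting $t\to\infty$ in
Lemma~\ref{L:torus-compact} shows that it is also joined in $\cH_\infty$.

Uniqueness follows from Lemma~\ref{L:torus-inter}, and
Lemma~\ref{L:torus-compact} verifies \eqref{eq:criterion}. Hence each $\cH_t$ is
a half, and $(\cH,t)\mapsto\cH_t$ is a contraction of the space of halves to the
point $\cH_\infty$.

It remains to check \eqref{eq:touch} for $0<t\le\infty$. Two circles of a half
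have homological intersection number zero. By Lemma~\ref{L:torus-inter}, two
circles through $p$ therefore meet only there exactly when they are tangent
there. This gives uniqueness. For existence, the points $r\in C$ for which
$(p,q,r)$ is positive form two open arcs $I_1,I_2$. They run from $p$ to the two
points of $C$ parallel to $q$. The circles of $\cH_t$ through $p$ and $q$ form
an open interval. As in Section~\ref{S:heat}, those that meet $I_1$ and those
that meet $I_2$ form disjoint nonempty open sets. A circle in neither set meets
$C$ only at $p$. The proof of Theorem~\ref{main} is complete, and
Corollary~\ref{C:isotopy} follows from it.

The same flows give an approximation result.

\begin{corollary}\label{C:dense}
Every spherical, cylindrical or toroidal circle plane is a limit of flat
M\"obius, Laguerre or Minkowski planes, respectively, in which all circles are
smooth and two circles touch exactly when they are tangent.
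\end{corollary}

\begin{proof}
On the cylinder and the torus, run the flows of Sections~\ref{S:heat}
and~\ref{S:torus} for a short time. On the sphere, apply
Proposition~\ref{P:null} with $\epsilon$ small, and then run the flow of
Section~\ref{S:sphere} for a short time.
\end{proof}

\end{document}
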